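\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\begin{center}
{\bf \large Compressible perturbation of Poiseuille type flow:\\ a short proof by means of the effective velocity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

{\bf Abstract.} We give a short proof of the theorem of Mucha and Piasecki on existence and local uniqueness of steady compressible flows near a Poiseuille flow in a finite pipe with slip and inflow conditions. An explicit change of unknowns turns the system into a Poisson equation and a transport equation. The linearization then has the form identity minus a smoothing operator, so only its injectivity has to be checked, and a single contraction argument gives existence and uniqueness. From elliptic theory we use only scalar boundary value problems for the Laplacian. We also make precise the hypotheses of the theorem, two of which have to be added for it to be true, and we remove the largeness condition on the viscosity outside a discrete set of values.

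\section{Introduction}

Steady flows of a viscous compressible fluid through a domain are governed by an elliptic system for the velocity coupled with a transport equation for the density. Regular solutions of such inflow problems have been constructed near special flows, see \cite{VZ}, \cite{KK}, \cite{PRS}, \cite{TP}. The obstacle common to these works is that the transport equation loses a derivative when two solutions are compared.

For a constant flow in a cylinder, Piasecki \cite{TP} handled this loss with successive approximations which are bounded in a strong norm and converge in a weak one. Mucha and Piasecki \cite{MP} treated the Poiseuille flow by writing the whole system in Lagrangian type coordinates. Related results concern heat conducting fluids \cite{PP} and plane channels \cite{GJZ}, \cite{Ya}, \cite{CJP}; the last two papers again straighten the streamlines. In both \cite{TP} and \cite{MP} much of the work goes into a coupled linear system, for which one needs an energy estimate, bounds for the vorticity, for a rot-div system and for the Lam\'e system, a Galerkin scheme, and regularity of weak solutions. The aim of this note is to prove the theorem of \cite{MP} without transforming the momentum equation to new coordinates and without this linear theory.

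We begin with the equations. Let $p>3$ and $\Omega=(0,L)\times\Omega_0$, where $\Omega_0\subset\mathbb R^2$ is a bounded $C^2$ domain whose outer normal satisfies
\begin{equation}\label{normal}
n\in W^{2-1/p}_p(\partial\Omega_0).
\end{equation}
Every $C^{2,1}$ domain is admissible. The boundary $\Gamma$ of $\Omega$ consists of the wall $\Gamma_0=(0,L)\times\partial\Omega_0$, the ends $\Gamma_{in}=\{0\}\times\Omega_0$ and $\Gamma_{out}=\{L\}\times\Omega_0$, and the edges where they meet. The velocity $v$ and the density $\rho$ solve
\begin{equation}\label{main}
\begin{array}{lcl}
\rho v\cdot\nabla v-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\pi(\rho)=\rho F&\mbox{in}&\Omega,\\
\dv(\rho v)=0&\mbox{in}&\Omega,\\
(2\mu{\bf D}(v)n+fv)_{\rm tan}=b,\qquad v\cdot n=d&\mbox{on}&\Gamma,\\
\rho=\rho_{in}&\mbox{on}&\Gamma_{in}.
\end{array}
\end{equation}
Here ${\bf D}$ is the symmetric gradient and ``tan'' denotes the tangential part. The viscosities satisfy $\mu>0$ and $\lambda:=2\mu+\nu>0$. The pressure $\pi$ is of class $C^1$, with $\gamma:=\pi'(1)\ge0$. The friction $f$ takes constant values $f_0,f_{in},f_{out}\ge0$ on the three faces, and the wall is impermeable: $d=0$ on $\Gamma_0$.

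The Poiseuille flow is $\bar V=V(x_2,x_3)e_1$, where
\begin{equation}\label{pois}
\mu\Delta V=\omega\ \mbox{ in }\Omega_0,\qquad \mu\partial_nV+f_0V=0\ \mbox{ on }\partial\Omega_0
\end{equation}
and $\omega$ is a constant. We measure its strength by the mean value $V_0>0$ of $V$ over $\partial\Omega_0$. By the divergence theorem,
\begin{equation}\label{omega}
\omega=-f_0V_0\,|\partial\Omega_0|/|\Omega_0|.
\end{equation}

\begin{lem}\label{lem_V}
Problem (\ref{pois})--(\ref{omega}) has exactly one solution $V\in W^2_p(\Omega_0)$ with boundary mean $V_0$. It is positive in $\overline{\Omega_0}$ and depends analytically on $\mu>0$. There is $C_0=C_0(\Omega_0)$ such that
\begin{equation}\label{est_V}
\|V-V_0\|_{W^1_\infty}\le C_0f_0V_0/\mu\qquad\mbox{whenever }\ \mu\ge C_0f_0.
\end{equation}
\end{lem}

The proof is in the Appendix. In the unit disc, for example, $V=V_0\big(1+\frac{f_0}{2\mu}(1-x_2^2-x_3^2)\big)$.

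The pair $(\bar V,1)$ solves (\ref{main}) with the force $\bar F=-\omega e_1$ and with boundary data which we call $\bar b,\bar d$. The size of a perturbation is
$$
D_0=\|F-\bar F\|_{L_p(\Omega)}+\|d-\bar d\|_{W^{2-1/p}_p(\Gamma)}+\|b-\bar b\|_{W^{1-1/p}_p(\Gamma)}+\|\rho_{in}-1\|_{W^1_p(\Gamma_{in})},
$$
where norms on $\Gamma$ are taken face by face.

The data cannot be arbitrary on the edges. At a point of an edge let $n_0$ be the normal to the wall and $n_1=\pm e_1$ the normal to the end. A solution $v\in W^2_p(\Omega)$ belongs to $C^1(\overline\Omega)$, and $2n_0\cdot{\bf D}(v)n_1=\partial_{n_0}d$, with $d$ taken on the end. Hence
\begin{equation}\label{comp}
b|_{\Gamma_0}\cdot n_1=\mu\partial_{n_0}d+f_0d,\qquad b|_{\Gamma_{in}\cup\Gamma_{out}}\cdot n_0=\mu\partial_{n_0}d\qquad\mbox{on the edges}.
\end{equation}

\begin{tw}\label{main_thm}
Let $p>3$ and $f_{in}\ge V_0$. There is $\kappa>0$, independent of $\mu$, with the following property.

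{\rm(i)} Assume that
\begin{equation}\label{mu_large}
\mu>\kappa\min\{f_0,1\},
\end{equation}
and, in the case $f_0=0$, that $\mu+\nu\ge0$. Then there are $\varepsilon_0,r_0,C>0$ such that for all data satisfying (\ref{comp}) and $D_0\le\varepsilon_0$ the system (\ref{main}) has a solution $(v,\rho)\in W^2_p(\Omega)\times W^1_p(\Omega)$ with
\begin{equation}\label{est_main}
\|v-\bar V\|_{W^2_p(\Omega)}+\|\rho-1\|_{W^1_p(\Omega)}\le CD_0.
\end{equation}
It is the only solution for which the left side of (\ref{est_main}) is at most $r_0$.

{\rm(ii)} With the other parameters fixed, the same conclusion holds for all $\mu$ in the interval $J=\{\mu>0:\ 2\mu+\nu>0\}$, except for a set with no accumulation point in $J$.
\end{tw}

Part (i) is Theorem 1 of \cite{MP} with its hypotheses made precise. The two statements compare as follows.

\emph{Necessary additions.} Conditions (\ref{normal}) and (\ref{comp}) are not written in \cite{MP}, where $\Omega_0$ is said to be $C^2$ or sufficiently smooth. Without either of them the theorem is false. For (\ref{comp}) it suffices to add $\varepsilon e_1$ to $\bar b$ on the wall, and for (\ref{normal}) see Example 1 in the Appendix. The sign of $\pi'(1)$ and the impermeability of the wall are used in \cite{MP} as well.

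\emph{The constant $\kappa$.} It is left unspecified in \cite{MP}. For $f_0>0$ we define it by
\begin{equation}\label{kappa}
\kappa\min\{f_0,1\}=\max\big\{\kappa_0\big(f_0+\sqrt{f_0V_0}\big),\,-\tfrac32\nu\big\},\qquad\kappa_0=\kappa_0(\Omega),
\end{equation}
so it depends on the wall friction. The square root is also needed in \cite{MP}, where $\mu$ has to dominate $\|\nabla V\|_{L_\infty}\ge f_0V_0/\mu$. The summand $f_0$ controls the linear term $(\rho-1)\bar F$, which is treated there as a small remainder.

\emph{The second viscosity.} The inequality $\mu+\nu\ge0$ is weaker than the physical condition $2\mu+3\nu\ge0$. The statement in \cite{MP} also admits $f_0=0$ with $-2\mu<\nu<-\mu$. Example 2 shows that in this range the Korn inequality used there can fail, and that exceptional values in (ii) do occur, even for arbitrarily large $f_{in}$.

Thus in this last range, or if (\ref{mu_large}) is read with $\kappa$ independent of $f_0$, we obtain the assertion only up to the discrete set in (ii). We do not decide whether, at an exceptional viscosity, it can be restored by changing $f_{in}$ or by weakening (\ref{est_main}) to a nonlinear bound.

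The idea of the proof is to add to the velocity a gradient which absorbs the pressure and the term $\nabla\dv v$. If the gradient is tangent to $\Gamma$, it changes neither the normal velocity nor the vorticity, so the principal part of the slip condition is unaffected. The new unknown solves a Poisson equation whose data are of lower order. Solving this equation and then the transport equation defines a map whose linearization $K$ gains a derivative. We use this gain twice: it reduces invertibility of $I-K$ to injectivity, and it pays for the derivative lost in the transport equation.

Several ingredients are borrowed. The new unknown is a variant of the effective velocity from the evolutionary theory, see Haspot \cite{Ha} and the splitting of Sun, Wang and Zhang \cite{SWZ}. Up to a constant, its divergence is the effective viscous flux \cite{Ho}, \cite{PL}, which serves for a priori estimates in \cite{TP} and \cite{MP}. Splitting the steady system into elliptic and transport problems goes back to Novotn\'y and Padula \cite{NP}. The vorticity form of the slip condition, the reflection at the ends and the use of characteristics are taken from \cite{TP}, \cite{MP}, and convergence in a weaker norm from \cite{TP}. Our contribution is the way these are combined.

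Section 2 contains the change of unknowns. In Section 3 we define $K$ and invert $I-K$, and in Section 4 we prove Theorem \ref{main_thm}. The proofs of two elliptic lemmas and the examples are collected in the Appendix.

Spaces written without a set are over $\Omega$. The mean value over $\Omega$ is $\langle\cdot\rangle$, and we write $u=(u^{(1)},u')$, $\nabla=(\partial_1,\nabla')$. On $\Gamma_0$ we denote by $\tau$ the unit tangent to $\partial\Omega_0$ and by $\chi$ the curvature, $\partial_\tau n=\chi\tau$; on the ends we set $\chi=0$. Constants $C$ do not depend on the perturbation.

\section{Preliminaries}

Let $\tilde\Omega=(\mathbb R/2L\mathbb Z)\times\Omega_0$ be the periodic pipe, which has no edges. Besides the Sobolev and Rellich imbeddings we use three facts from \cite{Gr} (Sections 2.4.2, 1.5.1 and 1.4.4).
\begin{itemize}
\item[(A)] Let $1<r<\infty$. In a bounded $C^{1,1}$ domain the maps $y\mapsto(y-\Delta y,\,y|_\partial)$ and $y\mapsto(y-\Delta y,\,\partial_ny)$ are isomorphisms of $W^2_r$ onto $L_r\times W^{2-1/r}_r$ and $L_r\times W^{1-1/r}_r$, respectively. This holds for the Laplacian of any smooth metric, hence also in $\tilde\Omega$, which is diffeomorphic to a solid of revolution. By the Fredholm alternative, the Neumann problem for $\Delta$ is solvable in $W^2_r$ under the usual integral condition, uniquely up to a constant and with the corresponding estimate.
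\item[(B)] Every pair in $W^{2-1/p}_p\times W^{1-1/p}_p$ on $\Gamma_{in}\cup\Gamma_{out}$ equals $(y,\partial_ny)$ for some $y\in W^2_p$ which depends on it linearly and boundedly. The same holds for $\partial\Omega_0$ and $W^2_p(\Omega_0)$. In particular, by (\ref{normal}), $n$ and $\tau$ extend to fields in $W^2_p(\Omega_0)$, and $\chi$ to a function in $W^1_p(\Omega_0)$.
\item[(C)] Even extension in $x_1$ is bounded from $W^{1-1/p}_p(\Gamma_0)$ to $W^{1-1/p}_p(\partial\tilde\Omega)$. So is odd extension, on functions which vanish on the edges.
\end{itemize}

\subsection{Reformulation of the problem}

By (B) there is a field $u_0$ parallel to $e_1$ with $u_0\cdot n=d-\bar d$ on $\Gamma$ and $\|u_0\|_{W^2_p}\le CD_0$. Put
$$
v_0=\bar V+u_0,\qquad v=v_0+u,\qquad\rho=e^w,\qquad P(w)=\pi(e^w)-\pi(1),\qquad w_{in}=\log\rho_{in}.
$$
Let $\mathcal B$ be the space of tangent fields on $\Gamma$ which are of class $W^{1-1/p}_p$ on each face and whose traces on the edges, from either side, are tangent to the edges. Both $b$ and $(2\mu{\bf D}(v_0)n+fv_0)_{\rm tan}$ satisfy (\ref{comp}) with the same $d$. Their difference $B$ therefore lies in $\mathcal B$, and for small $D_0$
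$$
\|B\|_{\mathcal B}+\|w_{in}\|_{W^1_p(\Gamma_{in})}\le CD_0.
$$

If $u\cdot n=0$ on $\Gamma$, then for every tangent vector $t$
$$
2n\cdot{\bf D}(u)t=(\rot u\times n)\cdot t+2\partial_tu\cdot n=(\rot u\times n)\cdot t-2u\cdot\partial_tn.
$$
Thus (\ref{main}), for positive $\rho$, is equivalent to
\begin{equation}\label{system}
\begin{array}{l}
-\mu\Delta u-(\mu+\nu)\nabla\dv u+\nabla P(w)=N(u,w),\\
v\cdot\nabla w+\dv u=-\dv u_0,\\[3pt]
u\cdot n|_\Gamma=0,\qquad\mu\rot u\times n|_\Gamma=B+{\bf M}u,\qquad w|_{\Gamma_{in}}=w_{in},
\end{array}
\end{equation}
where
$$
N(u,w)=e^w(F-v\cdot\nabla v)-\bar F+\mu\Delta u_0+(\mu+\nu)\nabla\dv u_0,\qquad{\bf M}u=2\mu\chi(u\cdot\tau)\tau-fu.
$$
A field $u\in W^1_p$ with $u\cdot n=0$ is continuous in $\overline\Omega$, so on the edges it is orthogonal to both normals. Hence
\begin{equation}\label{est_M}
{\bf M}u\in\mathcal B,\qquad\|{\bf M}u\|_{\mathcal B}\le C\|u\|_{W^1_p}.
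\end{equation}

\subsection{Change of unknowns}

The following lemma is derived from (A)--(C) in the Appendix.

\begin{lem}\label{lem_ell}
{\rm(a)} For $G\in L_p$ and $g\in\mathcal B$ the problem
$$
z-\Delta z=G\ \mbox{ in }\Omega,\qquad z\cdot n=0,\quad\rot z\times n=g\ \mbox{ on }\Gamma
$$
has a unique solution $z=\mathcal S(G,g)\in W^2_p$, and
\begin{equation}\label{est_S}
\|z\|_{W^2_p}\le C(\|G\|_{L_p}+\|g\|_{\mathcal B}),\qquad\|z\|_{W^1_p}\le C(\|G\|_{L_{p/2}}+\|g\|_{\mathcal B}).
\end{equation}
{\rm(b)} Let $\mathcal Gq=\nabla\phi$, where $\Delta\phi=q-\langle q\rangle$ in $\Omega$ and $\partial_n\phi=0$ on $\Gamma$. Then $\mathcal G$ is bounded from $L_p$ to $W^1_p$ and from $W^1_p$ to $W^2_p$.
\end{lem}

We work in the spaces
$$
Y=\{(z,w)\in W^1_p\times L_p:\ z\cdot n|_\Gamma=0\},\qquad X=Y\cap(W^2_p\times W^1_p).
$$
The imbedding $X\subset Y$ is compact. By Lemma \ref{lem_ell}(b) the linear operator
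\begin{equation}\label{def_U}
U(z,q)=\frac1\mu z+\frac1\lambda\,\mathcal G\Big(q-\frac{\mu+\nu}{\mu}\dv z\Big)
\end{equation}
is bounded from $Y$ to $W^1_p$ and from $X$ to $W^2_p$, and its values are tangent to $\Gamma$.

\begin{lem}\label{lem_change}
The map $(z,q)\mapsto(u,q)$ with $u=U(z,q)$ is an isomorphism of $X$. Moreover,
\begin{equation}\label{rotdiv}
\mu\rot u=\rot z,\qquad\lambda\dv u=\dv z+q-\langle q\rangle,
\end{equation}
\begin{equation}\label{key}
-\mu\Delta u-(\mu+\nu)\nabla\dv u+\nabla q=-\Delta z.
\end{equation}
\end{lem}

\begin{proof}
The inverse is given by $z=\mu u+\mathcal G((\mu+\nu)\dv u-q)$. Indeed, since $\langle\dv u\rangle=\langle\dv z\rangle=0$, this formula and (\ref{def_U}) each imply (\ref{rotdiv}). As $\mathcal G$ vanishes on constants, the second identity in (\ref{rotdiv}) turns either formula into the other. Finally, the left side of (\ref{key}) equals $\mu\rot\rot u-\nabla(\lambda\dv u-q)=\rot\rot z-\nabla\dv z$.
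\end{proof}

We apply the lemma with $q=P(w)$. With $u=U(z,P(w))$ and $v=v_0+u$, the system (\ref{system}) is equivalent to the following one for $(z,w)\in X$:
\begin{equation}\label{system_z}
\begin{array}{ll}
-\Delta z=N(u,w),&\qquad\rot z\times n|_\Gamma=B+{\bf M}u,\\[2pt]
\lambda v\cdot\nabla w+\gamma w=H(w)-\dv z,&\qquad w|_{\Gamma_{in}}=w_{in},
\end{array}
\end{equation}
where $H(w)=\gamma w-P(w)+\langle P(w)\rangle-\lambda\dv u_0$.

\section{Solution of the linear system}

\subsection{The transport equation}

\begin{lem}\label{lem_trans}
Let $v\cdot n=0$ on $\Gamma_0$ and $\|v-\bar V\|_{W^1_\infty}\le\frac12\min V$. For $h\in W^1_p$ and $w_0\in W^1_p(\Gamma_{in})$ the problem
$$
\lambda v\cdot\nabla w+\gamma w=h,\qquad w|_{\Gamma_{in}}=w_0
$$
has a unique solution $w=\mathcal T_v(h,w_0)\in W^1_p$, and
\begin{equation}\label{est_T1}
\|w\|_{W^1_p}\le C(\|h\|_{W^1_p}+\|w_0\|_{W^1_p(\Gamma_{in})}).
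\end{equation}
Every $w\in W^1_p$ vanishing on $\Gamma_{in}$ satisfies
\begin{equation}\label{est_T0}
\|w\|_{L_p}\le C\|\lambda v\cdot\nabla w+\gamma w\|_{L_p}.
\end{equation}
The constants do not depend on $v$.
\end{lem}

\begin{proof}
Regard $x_1$ as time. The field $v'/v^{(1)}$ is Lipschitz and tangent to $\partial\Omega_0$, so its flow $\eta(s,y)$, with $\eta(0,y)=y$, maps $\Omega_0$ onto itself. By the Gronwall inequality, $\psi(s,y)=(s,\eta(s,y))$ is a bi-Lipschitz map of $\Omega$ onto itself, uniformly in $v$. Composition with $\psi$ is thus an isomorphism of $L_p$ and of $W^1_p$, and it preserves traces on $\Gamma_{in}$. With the Lipschitz function $c=1/(\lambda v^{(1)}\circ\psi)$ the equation reads $\partial_s(w\circ\psi)+\gamma c\,(w\circ\psi)=c\,(h\circ\psi)$. Hence the problem is equivalent to
\begin{equation}\label{formula}
w\circ\psi=e^{-\Lambda}\Big(w_0+\int_0^se^{\Lambda}c\,(h\circ\psi)\,ds'\Big),\qquad\Lambda=\gamma\int_0^sc\,ds'.
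\end{equation}
Integration in $s$ and multiplication by Lipschitz functions are bounded in $L_p$ and in $W^1_p$, which gives all the assertions.
\end{proof}

\subsection{The linearized operator}

The linear part of $N$ at the Poiseuille flow is $N_0(u,w)=w\bar F-\bar V\cdot\nabla u-u\cdot\nabla\bar V$. Guided by (\ref{system_z}), for $(z,w)\in Y$ we define $K(z,w)=(\hat z,\hat w)$ by
\begin{equation}\label{def_K}
\hat u=U(z,\gamma w),\qquad\hat z=\mathcal S\big(z+N_0(\hat u,w),\,{\bf M}\hat u\big),\qquad\hat w=\mathcal T_{\bar V}\big(\gamma\langle w\rangle-\dv\hat z,\,0\big).
\end{equation}
By (\ref{est_M}), (\ref{est_S}) and (\ref{est_T1}),
\begin{equation}\label{gain}
K:Y\to X\quad\mbox{is bounded}.
\end{equation}
In particular $K$ is compact in $Y$.

\begin{tw}\label{thm_lin}
Let $f_{in}\ge V_0$. The operator $I-K$ is invertible in $Y$ under the assumptions of Theorem \ref{main_thm}(i), with $\kappa$ given by (\ref{kappa}). It is also invertible for all $\mu\in J$ outside a set with no accumulation point in $J$.
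\end{tw}

\begin{proof}
By the Fredholm alternative it suffices to prove injectivity. Let $(z,w)=K(z,w)$. Then $(z,w)\in X$ by (\ref{gain}), and by Lemma \ref{lem_change} the field $u=U(z,\gamma w)\in W^2_p$ satisfies
\begin{equation}\label{system_lin}
\begin{array}{l}
V\partial_1u-\mu\Delta u-(\mu+\nu)\nabla\dv u+\gamma\nabla w+(u\cdot\nabla V+\omega w)e_1=0,\\
V\partial_1w+\dv u=0,\\[3pt]
u\cdot n|_\Gamma=0,\qquad(2\mu{\bf D}(u)n+fu)_{\rm tan}|_\Gamma=0,\qquad w|_{\Gamma_{in}}=0.
\end{array}
\end{equation}
Multiplying the first equation by $u$ and using the second, we get
\begin{equation}\label{ene}
\begin{split}
\int_\Omega\big(2\mu|{\bf D}(u)|^2+\nu(\dv u)^2\big)+\int_\Gamma\Big(f+\frac{Vn^{(1)}}2\Big)|u|^2+\frac\gamma2\int_{\Gamma_{out}}Vw^2\qquad\\
=-\int_\Omega u^{(1)}(u\cdot\nabla V+\omega w).
\end{split}
\end{equation}
Since $\partial_1u'\cdot n=0$ on the wall and $u^{(1)}=0$ on the ends, two integrations by parts give $\int_\Omega\nabla'u^{(1)}\cdot\partial_1u'=\int_\Omega\partial_1u^{(1)}\,\nabla'\cdot u'$. Expanding the squares we therefore find
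\begin{equation}\label{korn}
\int_\Omega2|{\bf D}(u)|^2=\int_\Omega\big(|\partial_1u|^2+(\dv u)^2+Q(u)\big),
\end{equation}
where $Q(u)=|\nabla'u^{(1)}|^2+(\partial_2u^{(2)}-\partial_3u^{(3)})^2+(\partial_2u^{(3)}+\partial_3u^{(2)})^2\ge0$. So, as long as $V\le\frac32V_0$, the left side of (\ref{ene}) is at least
$$
\mathcal E=\mu\|\partial_1u\|_{L_2}^2+(\mu+\nu)\|\dv u\|_{L_2}^2+\tfrac14V_0\|u\|^2_{L_2(\Gamma_{in})}.
$$

If $f_0=0$, then $V\equiv V_0$ and $\omega=0$, so $\mathcal E\le0$.

Let $f_0>0$. Then $\mu+\nu\ge\mu/3$ by (\ref{mu_large}) and (\ref{kappa}). Given $\varepsilon>0$, (\ref{omega}) and (\ref{est_V}) show that for $\kappa_0=\kappa_0(\Omega_0,\varepsilon)$ large enough
$$
|V-V_0|\le V_0/2,\qquad|\nabla V|\le\varepsilon\min\{\mu,V_0\},\qquad|\omega|\le\varepsilon\mu V.
$$
Integration in $x_1$, starting from $\Gamma_{in}$, yields
$$
\|u\|_{L_2}^2\le2L\|u\|^2_{L_2(\Gamma_{in})}+L^2\|\partial_1u\|_{L_2}^2,\quad\|u^{(1)}\|_{L_2}\le L\|\partial_1u\|_{L_2},\quad\|Vw\|_{L_2}\le L\|\dv u\|_{L_2}.
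$$
Hence the right side of (\ref{ene}) is at most $C(L)\varepsilon\mathcal E$. We fix $\varepsilon<1/C(L)$ and again obtain $\mathcal E\le0$.

In both cases $\partial_1u=0$ and $u|_{\Gamma_{in}}=0$, so $u=0$. Then $w=0$ by (\ref{system_lin}), and $z=0$ by Lemma \ref{lem_change}.

For the second assertion note that $X$, $Y$, $\mathcal S$ and $\mathcal G$ do not depend on $\mu$. By Lemma \ref{lem_V} and by (\ref{formula}) with $\psi={\rm id}$, the operator $K$ is real analytic in $\mu\in J$, so it extends holomorphically to a connected complex neighbourhood of $J$. For a holomorphic family of compact operators on a connected open set, $1$ is an eigenvalue either everywhere or only at finitely many points of each compact subset (\cite{Ka}, Theorem VII.1.9). The first case is excluded by what we have proved for large $\mu$.
\end{proof}

\section{Contraction}

In this section $D_0\le R$, where $R$ is small. Constants $C$ do not depend on $R$, and $E$ denotes quantities which tend to zero with $R$.

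Since $P(0)=0$, $P'(0)=\gamma$ and $P'$ is continuous, functions $w,w_1,w_2$ of norm at most $R$ in $W^1_p\subset L_\infty$ satisfy
\begin{equation}\label{est_P}
\begin{array}{c}
\|P(w)-\gamma w\|_{W^1_p}\le E\|w\|_{W^1_p},\\[3pt]
\|P(w_1)-P(w_2)-\gamma(w_1-w_2)\|_{L_p}\le E\|w_1-w_2\|_{L_p}.
\end{array}
\end{equation}
Let $Z=(z,w)$ with $\|Z\|_X\le R$, and let $u=U(z,P(w))$, $v=v_0+u$. Then $v\cdot n=0$ on $\Gamma_0$ and
\begin{equation}\label{est_uv}
\|u\|_{W^1_p}\le C\|Z\|_Y,\qquad\|v-\bar V\|_{W^1_\infty}\le C\|v-\bar V\|_{W^2_p}\le C(\|Z\|_X+D_0)\le CR.
\end{equation}
For small $R$ we can therefore define $\Phi(Z)=(z^*,w^*)\in X$ by
$$
z^*=\mathcal S\big(z+N(u,w),\,B+{\bf M}u\big),\qquad w^*=\mathcal T_v\big(H(w)-\dv z^*,\,w_{in}\big).
$$
The system (\ref{system_z}) says exactly that $Z=\Phi(Z)$.

\begin{lem}\label{lem_Phi}
For $Z,Z_1,Z_2$ of norm at most $R$ in $X$ we have
\begin{equation}\label{Phi1}
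\|\Phi(Z)\|_X\le C(\|Z\|_Y+D_0)+E\|Z\|_X,
\end{equation}
\begin{equation}\label{Phi2}
\|\Phi(Z_1)-\Phi(Z_2)-K(Z_1-Z_2)\|_Y\le E\|Z_1-Z_2\|_Y.
\end{equation}
\end{lem}

\begin{proof}
As $\bar V\cdot\nabla\bar V=0$, we have $\|v\cdot\nabla v\|_{L_p}\le C\|v-\bar V\|_{W^1_p}$. So (\ref{est_P}) and (\ref{est_uv}) give
$$
\|N(u,w)\|_{L_p}+\|B+{\bf M}u\|_{\mathcal B}+\|H(w)\|_{W^1_p}\le C(\|Z\|_Y+D_0)+E\|Z\|_X,
$$
and (\ref{Phi1}) follows from (\ref{est_S}) and (\ref{est_T1}).

Let $\delta$ denote the difference of the quantities belonging to $Z_1$ and $Z_2$, and put $m=\|\delta Z\|_Y$. Let $\hat u,\hat z,\hat w$ be given by (\ref{def_K}) for the argument $\delta Z$. By (\ref{est_P}) and (\ref{gain}),
\begin{equation}\label{dif}
\|\delta u\|_{W^1_p}\le Cm,\qquad\|\delta u-\hat u\|_{W^1_p}\le Em,\qquad\|\hat w\|_{W^1_p}\le Cm.
\end{equation}
From $\delta N=\delta(e^w)(F-v_1\cdot\nabla v_1)-e^{w_2}(v_1\cdot\nabla\delta u+\delta u\cdot\nabla v_2)$ and (\ref{est_uv}) we get, pointwise,
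$$
|\delta N-N_0(\delta u,\delta w)|\le CR\,(|\delta u|+|\nabla\delta u|+|\delta w|)+C|F-\bar F|\,|\delta w|.
$$
By the H\"older inequality the right side has norm at most $CRm$ in $L_{p/2}$. Since
$$
\delta z^*-\hat z=\mathcal S\big(\delta N-N_0(\hat u,\delta w),\,{\bf M}(\delta u-\hat u)\big),
$$
the second estimate in (\ref{est_S}) and (\ref{dif}) yield $\|\delta z^*-\hat z\|_{W^1_p}\le Em$.

The function $y=\delta w^*-\hat w\in W^1_p$ vanishes on $\Gamma_{in}$ and satisfies
$$
\lambda v_1\cdot\nabla y+\gamma y=\big(\delta H-\gamma\langle\delta w\rangle\big)-\dv(\delta z^*-\hat z)-\lambda\,\delta u\cdot\nabla w_2^*-\lambda(v_1-\bar V)\cdot\nabla\hat w.
$$
In $L_p$ the first two terms on the right are bounded by $Em$, by (\ref{est_P}) and the previous step. For the last two, (\ref{Phi1}), (\ref{est_uv}) and (\ref{dif}) give
$$
\|\delta u\|_{L_\infty}\|\nabla w_2^*\|_{L_p}+\|v_1-\bar V\|_{L_\infty}\|\nabla\hat w\|_{L_p}\le CRm.
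$$
Now (\ref{est_T0}) shows that $\|y\|_{L_p}\le Em$, and (\ref{Phi2}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
In both parts $I-K$ is invertible by Theorem \ref{thm_lin}, and this is all we shall use. The map
$$
\Psi=(I-K)^{-1}(\Phi-K)
$$
has the same fixed points as $\Phi$. By Lemma \ref{lem_Phi},
$$
\|\Psi(Z_1)-\Psi(Z_2)\|_Y\le E\|Z_1-Z_2\|_Y,\qquad\|\Psi(Z)\|_Y\le E\|Z\|_Y+CD_0.
$$
The identity $\Psi=\Phi-K+K\Psi$, together with (\ref{gain}) and (\ref{Phi1}), shows that $\Psi(Z)\in X$ and
$$
\|\Psi(Z)\|_X\le C_1(\|Z\|_Y+D_0)+E\|Z\|_X.
$$
Fix $R$ so small that $E\le\frac14$ in these three inequalities. In the equivalent norm $\|Z\|_*=\|Z\|_X+4C_1\|Z\|_Y$ of $X$ we obtain
\begin{equation}\label{ball}
\|\Psi(Z)\|_*\le\tfrac12\|Z\|_*+C_2D_0.
\end{equation}
Thus for small $D_0$ the ball $\{\|Z\|_*\le R\}$ is mapped by $\Psi$ into itself. This ball is weakly compact in $X$, hence closed in $Y$, and $\Psi$ is a contraction on it in the metric of $Y$. By the Banach theorem it contains exactly one fixed point $Z=(z,w)$, and $\|Z\|_*\le2C_2D_0$ by (\ref{ball}). The pair $v=v_0+U(z,P(w))$, $\rho=e^w$ solves (\ref{main}) and satisfies (\ref{est_main}).

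Conversely, take a solution for which the left side of (\ref{est_main}) is at most a small number $r_0$. By Lemma \ref{lem_change} it corresponds to a solution $Z$ of (\ref{system_z}) with $\|Z\|_*\le C(r_0+D_0)$. For small $r_0$ and $\varepsilon_0$ this is at most $R$, so $Z$ is the fixed point found above.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_V}]
For $f_0=0$ we have $V\equiv V_0$. Let $f_0>0$. The operator $(\mu\Delta,\,\mu\partial_n+f_0)$ on $W^2_r(\Omega_0)$, $r\ge2$, is injective, as one sees by integration by parts. By (A) and the Fredholm alternative it is invertible, and its inverse is analytic in $\mu$. The solution has boundary mean $V_0$ because of (\ref{omega}).

Since $\Delta V<0$, the minimum of $V$ is attained on the boundary. At such a point $\partial_nV<0$ by the Hopf lemma, so $V=-\mu\partial_nV/f_0>0$. Finally, $|V-V_0|\le C\|\nabla V\|_{L_\infty}$, and the estimate for the Neumann problem in $W^2_4(\Omega_0)$ gives
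$$
\|\nabla V\|_{L_\infty}\le\frac C\mu\big(|\omega|+f_0\|V\|_{W^1_4}\big)\le\frac{Cf_0}\mu\big(V_0+\|\nabla V\|_{L_\infty}\big)
$$
with $C=C(\Omega_0)$. For small $f_0/\mu$ this implies (\ref{est_V}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_ell}]
For $\varphi$ tangent to the boundary we have, in $\Omega$ and in $\tilde\Omega$, the Green formula
\begin{equation}\label{green}
\int(z-\Delta z)\cdot\varphi=\int\big(z\cdot\varphi+\dv z\dv\varphi+\rot z\cdot\rot\varphi\big)-\int_\partial(\rot z\times n)\cdot\varphi.
\end{equation}
With $\varphi=z$ it gives uniqueness in both domains, even in $W^2_{p/2}$, which is imbedded in $W^1_p$.

\emph{Step 1: the periodic pipe.} Let $r\in\{p/2,p\}$. We claim that the injective operator
$$
Az=(z-\Delta z,\ z\cdot n,\ \rot z\times n)
$$
maps $W^2_r(\tilde\Omega)$ onto the space of all $(G,h,g)\in L_r\times W^{2-1/r}_r\times W^{1-1/r}_r$ with $g$ tangent. As $r>3/2$, the space $W^2_r$ is compactly imbedded in $W^1_r\cap L_\infty$, and it is stable under multiplication by $n,\tau\in W^2_p$. Put $\tau_1=e_1$, $\tau_2=\tau$, and use (A) to solve
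$$
\begin{array}{lll}
y-\Delta y=G,&\quad y=hn&\mbox{on }\partial\tilde\Omega,\\
\psi_k-\Delta\psi_k=0,&\quad\partial_n\psi_k=(g-\rot y\times n)\cdot\tau_k&\mbox{on }\partial\tilde\Omega,\quad k=1,2.
\end{array}
$$
For $\mathcal R(G,h,g)=y+\psi_1\tau_1+\psi_2\tau_2$ we compute
$$
A\mathcal R(G,h,g)=(G,h,g)+\big(-2\nabla\psi_2\cdot\nabla\tau-\psi_2\Delta\tau,\ 0,\ \psi_2\rot\tau\times n\big),
$$
so $A\mathcal R$ is a compact perturbation of the identity. The operator $\mathcal R$ is injective: if $\mathcal R(G,h,g)=0$, then $h$ and the traces of $\psi_k$ vanish, so $\psi_k=0$ and $y=0$, whence $G=0$ and $g=0$. By the Fredholm alternative $A\mathcal R$ is onto. Hence $A$ is an isomorphism.

\emph{Step 2: proof of (a).} By (B) choose $z_0\in W^2_p$, linear in $g$, with $z_0=0$ and $\partial_nz_0=g$ on the ends. There $\rot z_0\times n=g$. So $z-z_0$ must have zero data on the ends, and on the wall the data
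$$
h=-z_0\cdot n,\qquad k=g-\rot z_0\times n.
$$
Since $g\in\mathcal B$, on the edges we have
$$
\partial_1h=\pm\,g|_{\Gamma_{in}\cup\Gamma_{out}}\cdot n_0=0,\qquad k^{(1)}=g^{(1)}|_{\Gamma_0}-\partial_{n_0}z_0^{(1)}-\partial_1h=0.
$$
Extend the first components of $G-z_0+\Delta z_0$ and of $k$ oddly in $x_1$. Extend their other components, and $h$, evenly. By (C), applied to $k$ and to the first derivatives of $h$, these are admissible data for Step 1 with $r=p$. By uniqueness the solution $\tilde z\in W^2_p(\tilde\Omega)$ has the same symmetry, so $\tilde z^{(1)}=0$ and $\partial_1\tilde z'=0$ on both ends. Thus $z=z_0+\tilde z$ solves the problem and satisfies the first estimate in (\ref{est_S}).

If $g=0$, then $z_0=0$, and Step 1 with $r=p/2$ gives $\|z\|_{W^1_p}\le C\|z\|_{W^2_{p/2}}\le C\|G\|_{L_{p/2}}$. The second estimate follows on writing $\mathcal S(G,g)=\mathcal S(G,0)+\mathcal S(0,g)$.

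\emph{Step 3: proof of (b).} Extend $q$ evenly and solve the Neumann problem in $\tilde\Omega$ by (A). The solution is even, so $\partial_1\phi=0$ on the ends, and $\mathcal G:L_p\to W^1_p$ is bounded. For $q\in W^1_p$ let $z=\mathcal S(\mathcal Gq-\nabla q,0)$ and $\varphi=z-\mathcal Gq$. Since $-\int\nabla q\cdot\varphi=\int\dv\mathcal Gq\,\dv\varphi$ and $\rot\mathcal Gq=0$, formula (\ref{green}) reduces to $\int(|\varphi|^2+(\dv\varphi)^2+|\rot\varphi|^2)=0$. Hence $\mathcal Gq=z$, and $\|\mathcal Gq\|_{W^2_p}\le C\|q\|_{W^1_p}$.
\end{proof}

The two examples below concern the hypotheses of Theorem \ref{main_thm}. They are not used in its proof.

\smallskip
{\bf Example 1} (a $C^2$ cross-section is not enough). Let the curvature of $\partial\Omega_0$ be continuous, but H\"older continuous on no arc. Take $f_0=f_{out}=\nu=0$, $f_{in}\ge V_0$ and $\pi(\rho)=\rho$. Perturb only $b$, setting $b=\varepsilon\tau$ on $\Gamma_0$ with $\varepsilon\neq0$; then (\ref{comp}) holds. Suppose that $(v,\rho)\in W^2_p\times W^1_p$ is a solution with $\rho>0$. Near a point of $\Gamma_0$ where $v'\ne0$, the field $\tau=\pm v'/|v'|$ would be of class $C^{1,1-3/p}$. Hence $v'=0$ on $\Gamma_0$. Testing the momentum equation with $u=v-\bar V$ gives
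$$
2\mu\int_\Omega|{\bf D}(u)|^2+\Big(f_{in}-\frac{V_0}2\Big)\int_{\Gamma_{in}}|u|^2+V_0\int_{\Gamma_{out}}\Big(\frac{\rho|u|^2}2+\rho\log\rho-\rho+1\Big)=\varepsilon\int_{\Gamma_0}u\cdot\tau=0.
$$
All terms on the left are nonnegative, so ${\bf D}(v)=0$. This contradicts $b\ne0$ on $\Gamma_0$.

\smallskip
{\bf Example 2} (exceptional viscosities exist). Let $\Omega_0$ be the unit disc, $L$ large, $\mu=1$, and $\nu=-1-t$ with $0\le t\le L^{-2}$. Let $f_0=f_{out}=0$, $f_{in}\ge1$ and $\gamma=V_0^2$. In this example $\pi$ denotes the number. Eliminating $w$ from (\ref{system_lin}) leads to the form
\begin{multline*}
a_t(u,\varphi)=\int_\Omega\big(2{\bf D}(u):{\bf D}(\varphi)+\nu\dv u\dv\varphi\big)+f_{in}\int_{\Gamma_{in}}u\cdot\varphi\\
+V_0\int_\Omega\Big(\partial_1u\cdot\varphi+\dv\varphi\int_0^{x_1}\dv u\Big).
\end{multline*}
Let $\mathcal V$ consist of the fields in $W^1_2$ which are tangent to $\Gamma$ and invariant under the reflection $x_3\mapsto-x_3$. Identity (\ref{korn}) extends to $\mathcal V$ by sine and cosine expansions in $x_1$. So for $V_0=0$
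$$
a_t(u,u)=\|u\|_{\mathcal V}^2-t\|\dv u\|_{L_2}^2,\qquad\|u\|_{\mathcal V}^2:=\int_\Omega\big(|\partial_1u|^2+Q(u)\big)+f_{in}\int_{\Gamma_{in}}|u|^2.
$$
On each cross-section $\int_{\Omega_0}Q(u)=\int_{\Omega_0}|\nabla'u|^2-\int_{\partial\Omega_0}|u'|^2$. Hence $\|u\|_{W^1_2}\le C(L)\|u\|_{\mathcal V}$.

If $Q(u)=0$, then $u^{(2)}+iu^{(3)}$ is holomorphic, and by tangency and symmetry $(0,u')$ is a multiple of $\xi=(0,\,1-x_2^2+x_3^2,\,-2x_2x_3)$. Write $u\in\mathcal V$ as $\alpha(x_1)\xi+y$, with $y$ orthogonal to $\xi$ on each cross-section. A computation, and a compactness argument in the disc, give
$$
\|\dv(\alpha\xi)\|_{L_2}^2=3\|\alpha\xi\|_{L_2}^2,\qquad\|\dv y\|_{L_2}^2\le C\int_\Omega\big(|\partial_1u|^2+Q(u)\big),
$$
with $C$ independent of $L$. On the hyperplane $\mathcal V'=\{\int_0^L\alpha=0\}$ we get $t\|\dv u\|_{L_2}^2\le(6\pi^{-2}+2CL^{-2})\|u\|_{\mathcal V}^2$, so $a_t$ is coercive there for large $L$ and small $V_0$. On the other hand, $u_*=\sin(\frac{\pi x_1}{2L})\xi$ vanishes on $\Gamma_{in}$, and for $V_0=0$, $t=L^{-2}$,
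$$
a_t(u_*,u_*)=(\pi^2/4-3)L^{-2}\|u_*\|_{L_2}^2<0.
$$
This contradicts the Korn inequality used in \cite{MP}, whatever the value of $f_{in}$.

By the Lax--Milgram lemma there is a unique $\varphi_t\in u_*+\mathcal V'$ with $a_t(\cdot,\varphi_t)=0$ on $\mathcal V'$. For $V_0=0$ it minimizes the quadratic form over $u_*+\mathcal V'$. So the continuous function $t\mapsto a_t(\varphi_t,\varphi_t)$ is positive at $t=0$ and negative at $t=L^{-2}$. These signs persist for small $V_0>0$, uniformly in $f_{in}$. At a zero $t$ of this function, $a_t(\cdot,\varphi_t)$ vanishes on $\mathcal V$, and by symmetry on all tangent fields.

For this $t$, suppose that the force $F=\varepsilon\xi$, with unperturbed boundary data, admits solutions obeying (\ref{est_main}) as $\varepsilon\to0$. A weak limit $(u,w)$ of $\varepsilon^{-1}(v-\bar V,\log\rho)$ solves (\ref{system_lin}) with $\xi$ on the right of the first equation. Then $0=a_t(u,\varphi_t)=\int_\Omega\xi\cdot\varphi_t=\int_\Omega\xi\cdot u_*>0$, a contradiction.

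\end{document}
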